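\documentclass{amsart}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Euler approximations of SDEs driven by fBm: a short proof]
{A short proof of the rate of convergence of Euler approximations
for equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns Euler approximations with step $\delta$ of
non-homogeneous pathwise stochastic differential equations (SDEs)
driven by fractional Brownian motion (fBm) with Hurst index $H>1/2$.
Mishura and Shevchenko showed that the error, measured in a
Besov-type norm, is $O(\delta^{2H-1-\rho})$ for every $\rho>0$. We
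deduce their theorem from one inequality, which compares a normalized
remainder of the error on the time scales $h$ and $2h$. The bound is
obtained in a H\"older norm, almost surely, and for unbounded
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

When the noise acting on a system has long memory, Brownian motion
is often replaced in the model by fractional Brownian motion. This is
the centered Gaussian process with covariance
$\frac12(t^{2H}+s^{2H}-\abs{t-s}^{2H})$, and we always take
$H\in(\frac12,1)$. The only property of fBm needed below is that
almost all its paths are H\"older continuous of every order less
than $H$.

For time discretization of It\^o equations the standard reference is
\cite{KP}. For scalar homogeneous equations driven by fBm, with smooth
coefficients, Neuenkirch and Nourdin \cite{NN} found that the error of
the Euler scheme has order $\delta^{2H-1}$. Mishura and Shevchenko
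\cite[Theorem~2]{MS} obtained the rate $\delta^{2H-1-\rho}$ for
non-homogeneous systems of low regularity. Their proof uses fractional
calculus and a singular Gronwall lemma twice, first to bound the
approximations and then to bound the error. Shorter arguments have
since come from the theory of Young equations. Davie
\cite[Section~2]{D} bounds the scheme by induction on short intervals,
joins the intervals, applies the result to the derivative of the
scheme in its initial value, and then adds up the local errors. Chouk
and Gubinelli \cite[Theorem~2.6]{CG} estimate a discrete H\"older norm
of the error by removing partition points one at a time, close the
estimate on a short interval, and iterate. See also \cite{L},
\cite[Corollaries~3.19 and~5.8]{Ga}, and the recent paper \cite{GLLT},
which treats functional equations by a discrete sewing lemma and
a priori bounds for the scheme.

The equation studied here is
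\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(u,X_u)\,du+\int_0^t\si(u,X_u)\,dB_u,
\qquad t\in[0,T].
\end{equation}
The components of $B=(B^1,\dots,B^m)$ are fBms with index $H$, and
$X_0$ is a random vector in $\R^d$. The coefficients $b$ and $\si$ are
measurable, take values in $\R^d$ and $\R^{d\times m}$, and may depend
on $\omega$. We write $\abs{\cdot}$ for the sum of the absolute values
of the entries, and
$[f]_\la=\sup_{0\le s<t\le T}\abs{f_t-f_s}(t-s)^{-\la}$.

The integral with respect to $B$ is pathwise. If $[f]_\la$ and
$[B]_\la$ are finite for some $\la>1/2$, then $\int f\,dB$ exists as a
limit of Riemann sums \cite{Y}, and it agrees with the integral defined
through fractional derivatives \cite{Z}, which is the one used in
\cite{MS}. It satisfies Young's inequality
\begin{equation}\label{young}
\abs{\int_s^t(f_u-f_s)\,dB_u}\le
\frac{[f]_\la[B]_\la}{2^{2\la}-2}\,(t-s)^{2\la}.
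\end{equation}
Indeed, the left Riemann sum over $2^k$ equal subintervals vanishes for
$k=0$, and it changes by at most
$2^k[f]_\la[B]_\la\big(2^{-k-1}(t-s)\big)^{2\la}$ when $k$ is replaced
by $k+1$.

We keep the assumptions of \cite{MS} and their labels, except that
condition (C) there, the linear growth of $\si$, will not be needed.
Below, $s,t\in[0,T]$, $x,y\in\R^d$, $1\le i\le d$ and $K>0$ are
arbitrary.
\begin{itemize}
\item[(A)] The derivatives $\partial_{x_i}\si$ exist, and for some
$\kappa\in(\frac1H-1,1]$ and $\beta\in(1-H,1]$
\begin{itemize}
\item[1)] $\abs{\si(t,x)-\si(t,y)}\le M\abs{x-y}$;
\item[2)] $\abs{\partial_{x_i}\si(t,x)-\partial_{x_i}\si(t,y)}\le
M_K\abs{x-y}^\kappa$ if $\abs x,\abs y\le K$;
\item[3)] $\abs{\si(t,x)-\si(s,x)}+
\abs{\partial_{x_i}\si(t,x)-\partial_{x_i}\si(s,x)}\le
M\abs{t-s}^\beta$.
\end{itemize}
\item[(B)] The drift satisfies
\begin{itemize}
\item[1)] $\abs{b(t,x)-b(t,y)}\le L_K\abs{x-y}$ if
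$\abs x,\abs y\le K$;
\item[2)] $\abs{b(t,x)}\le L(1+\abs x)$.
\end{itemize}
\item[(D)] In the time variable,
\begin{itemize}
\item[1)] $\abs{b(t,x)-b(s,x)}\le L\abs{t-s}^\gamma$ for some
$\gamma\in(2H-1,1]$;
\item[2)] $\beta>H$.
\end{itemize}
\end{itemize}

By Nualart and R\u a\c scanu \cite[Theorem~2.1]{NR}, conditions (A)
and (B) ensure that \eqref{sde} has a unique solution $X$, and that
almost all its paths are H\"older continuous of every order less than
$H$. This is the only result on differential equations that we use.
Let $\Omega_0$ be an event of probability one on which \eqref{sde}
holds and $[B]_\la+[X]_\la<\infty$ for all $\la<H$.

For an integer $N\ge1$ put $\delta=T/N$ and $\tau_n=n\delta$. The
continuously interpolated Euler approximation $Y=Y^\delta$ is defined
by $Y_0=X_0$ and
\begin{equation}\label{euler}
Y_t=Y_{\tau_n}+b(\tau_n,Y_{\tau_n})(t-\tau_n)
+\si(\tau_n,Y_{\tau_n})(B_t-B_{\tau_n}),
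\qquad t\in[\tau_n,\tau_{n+1}].
\end{equation}
If $\tau(u)$ denotes the last point $\tau_n$ not exceeding $u$, then
\begin{equation}\label{eulerint}
Y_t=X_0+\int_0^t b(\tau(u),Y_{\tau(u)})\,du
+\int_0^t\si(\tau(u),Y_{\tau(u)})\,dB_u ,
\end{equation}
where both integrals are finite sums.

The letter $C$ stands for finite constants, not always the same. They
may depend on $\omega$, $T$, the coefficients and the exponents, but
never on $\delta$, on the scale $h$ or on the time variables. We use
without comment that $h^p\le Ch^q$ when $p\ge q$ and $0<h\le T$.

The proof occupies the next two sections. In Section~2 we subtract
from an increment of the error its first-order noise term, and divide
the remainder by $\delta^{2\la-1}$ plus the size of the current error.
The supremum $r(h)$ of this ratio over intervals of length at most $h$
is shown to satisfy
\[
r(\delta)\le C\delta,\qquad
1+2r(2h)\le\big(1+2r(h)\big)^2+Ch^\theta,\qquad\theta>1 .
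\]
In Section~3 we take logarithms and sum a geometric series, which
gives the rate of convergence. Since the second inequality holds for
all $h\le T$, we do not have to choose short intervals and join them,
and we need neither a discrete sewing lemma nor a Gronwall lemma.
There is also no preliminary H\"older estimate of the scheme, no
estimate of its flow, and no separate passage from the grid to
continuous time. The last section of \cite{MS}, on quasilinear Skorohod
equations, concerns a different equation and a different scheme, and is
not considered here.

Several ingredients are borrowed. The remainder is that of Davie
\cite{D}, and splitting it at an intermediate point is the basic step
of the sewing method \cite{Gu,FPM}. Recursions over dyadic scales for
suprema like $r(h)$ occur in \cite{FPM} and in the proof of
\cite[Theorem~3.6]{D}. The latter, a linear recursion used to prove
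uniqueness for rough equations, is the closest to ours. The bound
\eqref{incG} is a one-sided form of the four-point inequality
\cite[Lemma~7.1]{NR}, and centering the coefficients on the exact
solution is also done in \cite[Section~5]{Ga}. What we have not seen
elsewhere is the normalization which closes the recursion and lets it
be completed to a square.

\section{Some properties of the error of Euler approximations}

In this section (A), (B) and (D) are in force. Fix $\omega\in\Omega_0$
and $\la\in(\frac1{1+\kappa},H)$; this interval is non-empty because
$\kappa>\frac1H-1$. Put $\theta=(1+\kappa)\la$, so that
$1<\theta\le2\la$. Denote
\begin{gather*}
E_t=Y_t-X_t,\qquad G_t=\si(t,Y_t)-\si(t,X_t),\qquad
w_t=\delta^{2\la-1}+\abs{E_t},\\
R_{s,t}=E_t-E_s-G_s(B_t-B_s).
\end{gather*}
By (A)~1) we have $\abs{G_s}\le Mw_s$, and therefore
\begin{equation}\label{incE}
\abs{E_t-E_s}\le\abs{R_{s,t}}+Cw_s(t-s)^\la,\qquad s\le t.
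\end{equation}

Let $S$ be the first time at which $\abs{E_t}=1$, and let $S=T$ if
there is no such time. We work on $[0,S]$. The coefficients will then
be evaluated only in the ball of radius $K=1+\sup_{t\le T}\abs{X_t}$.
This ball does not depend on $\delta$, and $b$ and $\si$ are bounded on
it uniformly in time. Define
\[
r(h)=\sup\big\{\abs{R_{s,t}}/w_s:\ 0\le s\le t\le S,\ t-s\le h\big\},
\qquad h>0.
\]
This is finite, since $R$ is continuous and $w_s\ge\delta^{2\la-1}$.

We begin with intervals no longer than one step.

\begin{lemma}\label{step}
If $0\le s<t\le S$ and $t-s\le\delta$, then
$\abs{R_{s,t}}\le Cw_s\,\delta^{1-\la}(t-s)^\la$. In particular,
$r(\delta)\le C\delta$.
\end{lemma}

\begin{proof}
By \eqref{sde} and \eqref{eulerint}, $R_{s,t}=I_1+I_2-I_3$, where
\begin{align*}
I_1&=\int_s^t\big(b(\tau(u),Y_{\tau(u)})-b(u,X_u)\big)\,du,\\
I_2&=\int_s^t\big(\si(\tau(u),Y_{\tau(u)})-\si(s,Y_s)\big)\,dB_u,\\
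I_3&=\int_s^t\big(\si(u,X_u)-\si(s,X_s)\big)\,dB_u .
\end{align*}
For $u\in[s,t]$ the point $\tau(u)$ equals $\tau(s)$ or
$\tau(s)+\delta$. Thus $s$ and $\tau(u)$ lie in one closed interval of
the partition, and \eqref{euler} gives
$\abs{Y_{\tau(u)}-Y_s}\le C\delta^\la$. As $[X]_\la<\infty$, it follows
that $\abs{Y_{\tau(u)}-X_u}\le\abs{E_s}+C\delta^\la$. Both $\gamma$ and
$\la$ exceed $2\la-1$, so (B)~1) and (D)~1) yield
\[
\abs{I_1}\le C\big(\delta^\gamma+\delta^\la+\abs{E_s}\big)(t-s)
\le Cw_s\,\delta^{1-\la}(t-s)^\la .
\]
Now use (A)~1), (A)~3) and $\beta>\la$. The integrand of $I_2$ is
bounded by $C\delta^\la$, and it is a step function with at most one
jump. The function $u\mapsto\si(u,X_u)$ is $\la$-H\"older, so
\eqref{young} applies to $I_3$. Hence
\[
\abs{I_2}+\abs{I_3}\le C\delta^\la(t-s)^\la+C(t-s)^{2\la}
\le C\delta^\la(t-s)^\la .
\]
It remains to note that
$\delta^\la=\delta^{2\la-1}\delta^{1-\la}\le w_s\delta^{1-\la}$.
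\end{proof}

The next lemma passes from any scale to the doubled one.

\begin{lemma}\label{double}
For $0<h\le T$,
\[
1+2r(2h)\le\big(1+2r(h)\big)^2+Ch^\theta .
\]
\end{lemma}

\begin{proof}
Write $r=r(h)$. Let $0\le s\le t\le S$ with $t-s\le2h$, and let
$u=(s+t)/2$. By the definition of $R$,
\begin{equation}\label{split}
R_{s,t}=R_{s,u}+R_{u,t}+(G_u-G_s)(B_t-B_u).
\end{equation}
From \eqref{incE} we get
\begin{equation}\label{incw}
\abs{E_u-E_s}\le(r+Ch^\la)w_s,\qquad\text{hence}\qquad
w_u\le(1+r+Ch^\la)w_s .
\end{equation}
Adding and subtracting $\si(u,X_u+E_s)$, we can write
\begin{align*}
G_u-G_s&=\si(u,X_u+E_u)-\si(u,X_u+E_s)\\
&\quad+\sum_{i=1}^dE^i_s\int_0^1\big(\partial_{x_i}\si(u,X_u+vE_s)
-\partial_{x_i}\si(s,X_s+vE_s)\big)\,dv .
\end{align*}
Since $\abs{X_u-X_s}\le Ch^\la$ and $\beta>\la\ge\kappa\la$, condition
(A) and \eqref{incw} give
\begin{equation}\label{incG}
\abs{G_u-G_s}\le M\abs{E_u-E_s}+C\abs{E_s}(h^\beta+h^{\kappa\la})
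\le C(r+h^{\kappa\la})w_s .
\end{equation}
In \eqref{split} we have $\abs{R_{s,u}}\le rw_s$ and
$\abs{R_{u,t}}\le rw_u$. Apply \eqref{incw} and \eqref{incG}, divide by
$w_s$, and take the supremum over $s$ and $t$:
\[
r(2h)\le r+r(1+r+Ch^\la)+C(r+h^{\kappa\la})h^\la
\le2r+r^2+Crh^\la+Ch^\theta .
\]
Finally, $Crh^\la\le r^2+C^2h^{2\la}$ and $2\la\ge\theta$. Therefore
$r(2h)\le2r+2r^2+Ch^\theta$, which is the assertion.
\end{proof}

\section{The rate of convergence in H\"older and Besov norms}

We can now estimate the error on the whole of $[0,T]$. For
$0<\alpha<H$, the quantity considered in \cite{MS} is
\[
U_\delta=\sup_{0\le s\le T}\bigg(\abs{X_s-Y^\delta_s}
+\int_0^{\tau(s)}
\frac{\abs{X_s-Y^\delta_s-X_u+Y^\delta_u}}{(s-u)^{\alpha+1}}\,du\bigg).
\]

\begin{theorem}\label{main}
Assume {\rm(A)}, {\rm(B)} and {\rm(D)}. For every $\omega\in\Omega_0$,
and thus almost surely, the following bounds hold for all $\delta=T/N$,
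with finite constants independent of $\delta$.

{\rm(a)} If $\frac1{1+\kappa}<\la<H$, then
$[X-Y^\delta]_\la\le C(\omega,\la)\,\delta^{2\la-1}$.

{\rm(b)} If $0<\alpha<H$ and $\rho>0$, then
$U_\delta\le C(\omega,\alpha,\rho)\,\delta^{2H-1-\rho}$.
\end{theorem}

\begin{proof}
(a) Put $\ell(h)=h^{-1}\log\big(1+2r(h)\big)$. By Lemma~\ref{step},
$\ell(\delta)\le C$. Since $\log(a^2+x)\le2\log a+x$ for $a\ge1$ and
$x\ge0$, Lemma~\ref{double} gives
\[
\ell(2h)\le\ell(h)+Ch^{\theta-1},\qquad0<h\le T.
\]
As $\theta>1$, for every $h=2^k\delta\le2T$, $k=0,1,\dots$, we obtain
\[
\ell(h)\le\ell(\delta)+C\sum_{j\ge1}(2^{-j}h)^{\theta-1}\le C,
\qquad\text{whence}\qquad r(h)\le e^{Ch}-1\le Ch .
\]

It follows that $\abs{R_{s,t}}\le Cw_s(t-s)^\la$ whenever
$0\le s<t\le S$. Indeed, for $t-s\le\delta$ this is contained in
Lemma~\ref{step}, and otherwise we take $h=2^k\delta$ between $t-s$ and
$2(t-s)$. By \eqref{incE},
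\begin{equation}\label{final}
\abs{E_t-E_s}\le C\big(\delta^{2\la-1}+\abs{E_s}\big)(t-s)^\la,
\qquad0\le s\le t\le S.
\end{equation}
Since $E_0=0$, the case $s=0$ shows that
$\abs{E_t}\le C\delta^{2\la-1}$ on $[0,S]$. For all but finitely many
$N$ this bound is less than $1$, which forces $S=T$. Substituting the
same bound into \eqref{final} then proves (a) for these $N$. For each of
the finitely many other $N$, the seminorm $[X-Y^\delta]_\la$ is finite
by \eqref{euler}, so it suffices to enlarge the constant.

(b) Choose $\la<H$ greater than each of $\frac1{1+\kappa}$, $\alpha$
and $H-\rho/2$. By (a),
\[
U_\delta\le[X-Y^\delta]_\la
\Big(T^\la+\frac{T^{\la-\alpha}}{\la-\alpha}\Big)
\le C\delta^{2\la-1}\le C\delta^{2H-1-\rho}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~2 of \cite{MS} is the bound (b), with $\alpha$ taken in
$(1-H,\frac12)$ and with $M_K$ and $L_K$ independent of $K$. Its
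part~(i) asserts the bound for $\delta<\delta_0$ on an event of
probability greater than $1-\varepsilon$, with a constant independent
of $\delta$ and $\varepsilon$. Its part~(ii) asserts it almost surely
and for all $\delta$ when $b$ and $\si$ are bounded. Theorem~\ref{main}
contains both parts, since the event $\Omega_0$ serves for every
$\varepsilon$, $\delta_0$ and $\rho$.
\end{remark}

\begin{remark}
Under our assumptions, the H\"older estimate of the approximations with
which the proof in \cite{MS} starts becomes a consequence: (a) gives
$\sup_\delta[Y^\delta]_\la<\infty$ almost surely. The exponent $2H-1$
cannot be increased in general; see \cite{NN} for scalar equations and
\cite{HLN} for systems.
\end{remark}

\end{document}
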